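\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the running scale and the UV fixed point of the Newton and cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
From a comparison of two sets of RG equations, it has been argued that the fixed point of asymptotic safety is lost because of the relation $k=L/\ell$ between the running scale $k$, the numerical cut $L$ and the de Sitter radius $\ell$, and not because of the path integral measure. In this note we prove that this relation excludes fixed points with finite $\ell$ for any measure, gauge, matter content and truncation. We then show that it is an isolated case. In the Einstein-Hilbert truncation, on spheres of radius $a$, the relation $L=k\,a^\sigma\ell^{1-\sigma}$ gives a globally UV-attractive fixed point for every $0<\sigma\le1$, and this point moves to infinite coupling as $\sigma\to0$. We find exactly for which measures, between those of Fradkin-Vilkovisky and Fujikawa, this remains true. We also prove that a UV-attractive fixed point survives when the large-$L$ expansion is replaced by the complete mode sums.
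\end{abstract}

\maketitle

Quantum gravity based on the Einstein-Hilbert (EH) action can be extended to arbitrarily high energies if its renormalization group (RG) flow ends in an ultraviolet (UV) fixed point. This is the asymptotic safety (AS) scenario \cite{Weinberg}. In the EH truncation, such a fixed point is found both with the effective average action \cite{RS} and with the proper-time equation \cite{BR}. It is not found in \cite{B2}, where, following \cite{B1}, the modes on a sphere of radius $a$ are eliminated by means of a numerical cut $L$, and the running scale is $k=L/\ell$, with $\ell$ the running de Sitter radius.

In \cite{BFF,Held} the disagreement is ascribed to the measure and regularization of \cite{B1,B2}, and in \cite{Held} also to a neglect of the running of $\ell$. The reply \cite{B3} points out that this running is included, and locates the cause in the relation between $L$ and $k$: if $k=L/\ell$ is replaced with $k=L/a$ in the same equation, the fixed point comes back. That argument compares two relations, for one measure, one truncation and one cutoff, at large $L$. It does not tell us whether some other measure or truncation would restore the fixed point for $k=L/\ell$, nor which of the two outcomes is the generic one. Below we answer both questions, in the statements labelled {\bf I}, {\bf II} and {\bf III}.

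Let us begin with $k=L/\ell$. Consider a running action with couplings $c_i$, and a Wilsonian equation
\begin{equation}\label{general}
L\frac{\dd c_i}{\dd L}=F_i(L,c)\,,
\end{equation}
obtained by eliminating a shell of modes with the same $L$ on all backgrounds. The measure, gauge, matter content, truncation and loop order enter only through the $F_i$. Let $\ell(c)$ be any length built from the couplings. We assume only that
$\gamma\equiv\dd\ln\ell/\dd\ln L=\sum_iF_i\,\partial\ln\ell/\partial c_i$
is finite and continuous in the region considered.

\vskip 3pt
\noindent{\bf I.} {\it If $k=L/\ell$, the flow of the dimensionless couplings has no fixed point and no periodic orbit with $0<k\ell<\infty$. No trajectory with bounded $\gamma$ reaches a finite nonzero value of $k\ell$ as $k\to\infty$.}
\vskip 3pt

To prove this, note that by dimensional analysis $L=k\ell$ is a function of the dimensionless couplings alone. With $t=\ln k$, the total derivative of $\ln k=\ln L-\ln\ell$ gives
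\begin{equation}\label{kinematic}
(1-\gamma)\,\frac{\dd\ln L}{\dd t}=1\,.
\end{equation}
Wherever the beta functions are defined ($\gamma\neq1$), this function of the couplings has a continuous nonzero derivative along the flow. It is then strictly monotonic, which excludes fixed points and periodic orbits. Moreover, $t=\int(1-\gamma)\,\dd\ln L$ stays finite if $\gamma$ and $\ln L$ are bounded. This proves {\bf I}.

The AS fixed point has $\lambda_*=\Lambda_k/k^2>0$, so that $k\ell=\sqrt{3/\lambda_*}$ is finite. No change of the $F_i$ can therefore restore it. The fact that the mode number on the on-shell sphere stops running at the AS fixed point is due to Pagani and Reuter \cite{PR}; statement {\bf I} turns it into an obstruction for all equations of the form \eqref{general}. For a qualitative discussion of why the scheme of \cite{B1,B2} disfavors a fixed point see Sec.\,VII of \cite{BFF}, and for earlier uses of numerical cuts see \cite{Becker,FP}.

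\vskip 3pt
We now let the relation between $L$ and $k$ vary, and consider the EH truncation. On a sphere of radius $a$ the action is
\begin{equation}\label{action}
S=\frac{\pi\Lambda_k}{3G_k}a^4-\frac{2\pi}{G_k}a^2+c=\frac{x^2-2x}{p}+c\,,
\end{equation}
where $c$ does not depend on $a$ and does not feed back into the flow. Here and below
\begin{equation}
\ell^2=\frac{3}{\Lambda_k}\,,\quad x=\frac{a^2}{\ell^2}\,,\quad p=\frac{G_k\Lambda_k}{3\pi}\,,\quad y=k^2\ell^2 .
\end{equation}
The usual couplings are $\lambda=3/y$ and $g=k^2G_k=\pi yp$.

Take $L=k\ell\,\varphi(a/\ell)$ with $\varphi(1)=1$, so that $k=L/\ell$ on shell. The thickness of the shell is measured by
\begin{equation}\label{Jdef}
J\equiv\partial_t\ln L\big|_a=1-\tfrac12(1-\sigma)\,\eta\,,\qquad \eta\equiv\partial_t\ln\Lambda_k\,,
\end{equation}
with $\sigma=\dd\ln\varphi/\dd\ln(a/\ell)$. For $\eta\ne0$, this thickness is the same on all spheres if and only if $\sigma$ is constant. We are thus led to
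\begin{equation}\label{family}
L=k\,a^\sigma\ell^{\,1-\sigma}\,,\qquad\text{i.e.}\qquad L^2=y\,x^\sigma\,.
\end{equation}
We take $0\le\sigma\le1$. The two relations compared in \cite{B2,B3} are the endpoints.

The dimensionless fluctuation operators \cite{FT,TV,B1} are $-\tilde\Box+8-6x$ on transverse traceless tensors and $-\tilde\Box-6x$ on scalars, together with the ghost operators $-\tilde\Box-3$ on transverse vectors and $-\tilde\Box-6$ on scalars ($\tilde\Box=a^2\Box$). For spin $j$, the eigenvalues of $-\tilde\Box$ are $E-j$, with $E=n(n+3)$, and the degeneracies are
\begin{gather}
D_2=\tfrac56(2n+3)(E-4)\,,\qquad D_1=\tfrac12(2n+3)E\,,\nonumber\\
D_0=\tfrac16(2n+3)(E+2)\,.
\end{gather}
In the proper-time form, the shell contributes to $L\partial_LS$ the amount
\begin{align}\label{T}
T(L^2,x)=\sum_{n\ge2}\Big[&D_2f\big(\tfrac{E+6-6x}{L^2}\big)+D_0f\big(\tfrac{E-6x}{L^2}\big)\nonumber\\
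-&D_1f\big(\tfrac{E-4}{L^2}\big)-D_0f\big(\tfrac{E-6}{L^2}\big)\Big].
\end{align}
A sharp cut on the proper time corresponds to $f(z)=e^{-z}$. We allow any smooth, rapidly decreasing $f\ge0$ with $f(0)=1$, normalize $L$ so that $\int_0^\infty f\,\dd z=1$, and set $\rho=\int_0^\infty zf\,\dd z$. Then $\rho=1$ for the exponential, while $\rho\to1/2$ as $f$ approaches a sharp cut on the eigenvalues. By the Euler-Maclaurin formula,
\begin{align}
\sum_{n\ge2}&(2n+3)(E+\alpha)f\big(\tfrac{E+b}{L^2}\big)=\rho L^4+(\alpha-b)L^2\nonumber\\
&+\tfrac12b^2-\alpha b+{\rm const}+O(L^{-2})\,,
\end{align}
where the constant is independent of $b$ and $L$. Up to a constant and to $O(L^{-2})$ terms, we then have
\begin{equation}\label{largeL}
T=\frac\rho3L^4+\Big(6x-\frac{34}{3}\Big)L^2+18x^2-48x\,.
\end{equation}

Some care is needed to vary the measure independently of $\sigma$. A mode with eigenvalue $0<\eps\ll L^2$ contributes to the action
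$-\int_0^Lf(\eps/L'^2)\,\dd L'/L'\simeq\frac12\ln(\eps/L^2)+{\rm const}$.
Hence \eqref{T} assigns to each mode a measure factor proportional to $L$, which by \eqref{family} scales as $a^\sigma$. The factor is independent of $a$ for the Fradkin-Vilkovisky measure \cite{FV}, as implemented in \cite{B1}, and is proportional to $a$ for the Fujikawa measure \cite{Fuji}. We define the measure of weight $w\in[0,1]$ by giving each eliminated mode the extra factor $(a/\ell)^{w-\sigma}$, so that these two cases are $w=0$ and $w=1$. As usual for $\delta(0)$ terms, we count the modes by the volume term $\rho L^4/3$ of \eqref{largeL}. The RG equation is then
\begin{equation}\label{flow}
\partial_tS\big|_a=J\,F\,,\qquad F=T+\frac{2\rho}{3}(w-\sigma)L^4\ln x\,,
\end{equation}
with $L^2=yx^\sigma$. The comparison made in \cite{B3}, where the shell contribution is left unchanged, involves the two ends of the diagonal $w=\sigma$. We treat the whole square $0\le\sigma,w\le1$.

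To extract the running of the couplings, we match the first two $x$-derivatives of \eqref{flow} at the on-shell point $x=1$ (for expansions around the on-shell sphere with a dimensionful cutoff see \cite{Benedetti,FFO}). With $X=x\,\partial_x$ at fixed $y$, define
\begin{equation}\label{PNdef}
P(y)=XF\big|_{x=1}\,,\qquad N(y)=(3X-X^2)F\big|_{x=1}\,.
\end{equation}
Since $\partial_tS=(x^2-2x)\,\partial_tp^{-1}+2\eta(x^2-x)/p+\partial_tc$, we get $\eta=JpP/2$ and $\partial_tp=Jp^2N/2$. Inserting the first relation in \eqref{Jdef},
\begin{equation}\label{J}
J^{-1}=1+\tfrac14(1-\sigma)\,pP\,.
\end{equation}
Using $\partial_t\ln y=2-\eta$, and the variable $\tau$ defined by $\dd\tau=J\,\dd t$, we arrive at
\begin{equation}\label{system}
\frac{\dd y}{\dd\tau}=y\Big(2-\frac\sigma2\,pP(y)\Big)\,,\qquad
\frac{\dd p}{\dd\tau}=\frac12\,p^2N(y)\,.
\end{equation}
The running of $\ell$ is fully included, so these are total derivatives. As $J\ne0$, the fixed points with $g,\lambda>0$ are the solutions of
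\begin{equation}\label{FP}
N(y_*)=0\,,\qquad \sigma\,p_*P(y_*)=4\,,
\end{equation}
and at such a point $J=\sigma$. The linearization of \eqref{system} is
$\dd\,\delta\ln y/\dd\tau=-2(yP'/P)\,\delta\ln y-2\,\delta\ln p$ and
$\dd\,\delta\ln p/\dd\tau=[2yN'/(\sigma P)]\,\delta\ln y$.
The critical exponents (perturbations scale as $k^{-\theta}$) therefore satisfy
\begin{equation}\label{theta}
\theta_1+\theta_2=2\sigma\frac{yP'}{P}\Big|_{y_*},\qquad
\theta_1\theta_2=4\sigma\frac{yN'}{P}\Big|_{y_*}.
\end{equation}

Let us first use \eqref{largeL}. At $x=1$, the operators $X$ and $3X-X^2$ give $r$ and $r(3-r)$ on $x^r$, and $1$ and $3-2r$ on $x^r\ln x$. It follows that
\begin{align}
\tfrac32P&=\rho w\,y^2+(9-8\sigma)\,y-18\,,\label{P}\\
\tfrac32N&=\rho\big[2\sigma^2+(3-4\sigma)w\big]y^2\nonumber\\
&\quad+(18-42\sigma+8\sigma^2)\,y-90\,.\label{N}
\end{align}
At the two ends of the diagonal $F$ is quadratic in $x$. Our matching then amounts to reading off the coefficients of $a^4$ and $a^2$, which is the prescription of \cite{B2,B3}. For $\sigma=w=0$ it gives
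\begin{align}
\partial_t\lambda&=-2\lambda+\frac{2g\lambda(3-2\lambda)}{2\pi+g(3-2\lambda)}\,,\nonumber\\
\partial_tg&=2g+\frac{2g^2(3-8\lambda)}{2\pi+g(3-2\lambda)}\,,
\end{align}
and for $\sigma=w=\rho=1$
\begin{align}
\partial_t\lambda&=-2\lambda+\frac{g}{3\pi}(3+\lambda-6\lambda^2)\,,\nonumber\\
\partial_tg&=2g-\frac{g^2}{3\pi}(17+24\lambda)\,.
\end{align}

To describe the general case we need the combination $H=N-(3-4\sigma)P$, which is independent of $w$:
\begin{equation}\label{H}
\tfrac32H=2\rho\sigma^2y^2-(9-18\sigma+24\sigma^2)\,y-36(1+2\sigma)\,.
\end{equation}
For $\sigma>0$ let $y_c$ be its positive root, and
\begin{equation}\label{wc}
w_c(\sigma)=\frac{18-(9-8\sigma)\,y_c}{\rho\,y_c^2}\,.
\end{equation}
Finally, let $\Omega$ be the region $g>0$, $\lambda>0$, $J>0$, where increasing $k$ means increasing $L$. It contains all the points with $g,\lambda>0$ and $P\ge0$.

\vskip 3pt
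\noindent{\bf II.} {\it Consider the flow \eqref{system}, \eqref{P}, \eqref{N}, for any $\rho>0$ and $0\le\sigma,w\le1$.

(a) If $\sigma=0$, on every trajectory in $\Omega$ the cut $L$ has a finite limit and $g\to\infty$ as $k\to\infty$.

(b) If $\sigma>0$ and $w>w_c(\sigma)$, there is exactly one fixed point with $g_*,\lambda_*>0$. Both its exponents have positive real part, and every trajectory in $\Omega$ tends to it as $k\to\infty$.

(c) If $\sigma>0$ and $w\le w_c(\sigma)$, there is no fixed point with $g_*,\lambda_*>0$.

Case (c) never occurs for $w\ge\sigma$, and never for $\rho<7/12$. For $\rho=1$ it is confined to the corner $\sigma>0.94$, $w\le1/24$.}
\vskip 3pt

The proof goes as follows. For $y>0$, $P$ is increasing and has one root $y_0$. The square bracket in \eqref{N} equals $2\sigma^2(1-w)+w[1+2(1-\sigma)^2]$. It is positive except at $\sigma=w=0$, where $N=12y-60$. Since $N(0)<0$, $N$ always has exactly one positive root $y_*$, and $N'(y_*)>0$. By \eqref{FP}, a fixed point with $g_*,\lambda_*>0$ exists if and only if $\sigma>0$ and $y_0<y_*$. Since $N(y_0)=H(y_0)$, for $\sigma>0$ we have
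\begin{equation}
y_0<y_*\ \Leftrightarrow\ H(y_0)<0\ \Leftrightarrow\ y_0<y_c\ \Leftrightarrow\ P(y_c)>0\,,
\end{equation}
and the last inequality is $w>w_c$. This gives (c), as well as existence and uniqueness in (b). Both expressions in \eqref{theta} are then positive, so ${\rm Re}\,\theta_{1,2}>0$. Note that $y_0<y_*$ also holds for $\sigma=0$, where $H=-6y-24$.

In cases (a) and (b), consider a trajectory that starts in $\Omega$ with $y\le y_0$. As long as $y\le y_0$, we have $\dd y/\dd\tau\ge2y$, while $\dd p^{-1}/\dd\tau=-N/2$ is positive and bounded. Thus $p|P|$ decreases, the trajectory remains in $\Omega$ by \eqref{J}, and it enters the region $y>y_0$ after a finite $\tau$. There, in case (b), we define\footnote{Equations \eqref{system} have the form of a predator-prey system, and $V$ is modeled on the Lyapunov functions used for such systems \cite{Hsu}.}
\begin{equation}\label{V}
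V=\int_{y_*}^y\frac{N(z)}{zP(z)}\,\dd z+\sigma\Big(\ln\frac{p}{p_*}+\frac{p_*}{p}-1\Big).
\end{equation}
From \eqref{system} and \eqref{FP},
\begin{equation}\label{Vdot}
\frac{\dd V}{\dd\tau}=2N(y)\Big[\frac1{P(y)}-\frac1{P(y_*)}\Big]\le0\,,
\end{equation}
with equality only at $y=y_*$. The function $V$ is positive away from the fixed point, and diverges for $p\to0$ and $p\to\infty$. It diverges for $y\to y_0$, where $P$ has a simple zero and $N<0$. It also diverges for $y\to\infty$, since $\deg N=2\ge\deg P$. The trajectory therefore stays in a compact subset of $\{y>y_0,\,p>0\}$. The only invariant subset of the line $y=y_*$ is the fixed point, so by LaSalle's invariance principle \cite{LaSalle} the trajectory converges to it as $\tau\to\infty$. On the compact set $J^{-1}$ is bounded and not smaller than $1$, so $\tau\to\infty$ is the same as $k\to\infty$. This proves (b).

In case (a), $y=L^2\propto e^{2\tau}$ and $N=2\rho wy^2+12y-60$, so that
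\begin{equation}
p^{-1}+\tfrac14\rho w\,y^2+3y-15\ln y={\rm const}\,.
\end{equation}
Thus $p^{-1}$ vanishes at a finite $y_\infty$. As $p^{-1}$ grows for $y<y_*$, we have $y_\infty>y_*$, so the zero is simple and $P(y_\infty)>0$. Both $t=\int(1+pP/4)\,\dd\tau$ and $g=\pi yp$ then diverge as $y\to y_\infty$, which proves (a).

It remains to locate case (c). By \eqref{P}, $\rho wy_0^2<18$. For $w\ge\sigma>0$ this gives $2\rho\sigma^2y_0^2<36\sigma$, and then $H(y_0)<0$ because $9-18\sigma+24\sigma^2>0$. Next, $w_c\ge0$ holds if and only if $H\ge0$ at $y=18/(9-8\sigma)$, that is,
\begin{equation}
h(\sigma)\equiv-64\sigma^3+(88+36\rho)\sigma^2+198\sigma-243\ge0\,.
\end{equation}
The function $h$ is increasing on $[0,1]$, and $h(1)=36\rho-21$ is negative for $\rho<7/12$. For $\rho=1$ we have $h(0.94)<0$. Moreover $H(12)=96(\sigma-1)\le0$, so $y_c\ge12$ and $w_c\le1/24$, with equality at $\sigma=1$. This completes the proof of {\bf II}.

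We can now see what happens to the fixed point. On the diagonal $w=\sigma$, with $\rho=1$, Eqs.\,\eqref{FP} and \eqref{theta} give
\begin{equation}\label{values}
\begin{array}{c|c|c|c}
\sigma&\lambda_*&g_*&\theta_{1,2}\\ \hline
1&0.147&0.918&2.04\pm0.83\,i\\[1pt]
1/2&3/10&60\pi/41&0.91\pm1.95\,i\\[1pt]
\to0&3/5&10\pi/(9\sigma)&\frac53\sigma\pm i\sqrt{40\sigma/3}
\end{array}
\end{equation}
where $y_*=8+\sqrt{154}$, $10$ and $5$ respectively, and the last line shows the leading terms. As $\sigma$ is lowered, the AS fixed point moves continuously and stays attractive. It reaches $g=\infty$ precisely at $\sigma=0$.

The behavior near $\sigma=0$ does not depend on our matching rule. Take any linear projection of $F$ onto ${\rm span}\{1,x,x^2\}$ that is continuous in some $C^m$ norm on a compact interval of $x>0$. Examples are a Taylor expansion around another point, interpolation, and a least-squares fit. We again get \eqref{system}, with quadratic polynomials $P$ and $N$ whose coefficients tend to those of $6y-12$ and $12y-60$ as $\sigma,w\to0$. The simple root $y=5$ of $N$ persists, with $P,P',N'>0$. Hence a UV-attractive fixed point exists for all small $\sigma>0$ and small $w$, and the last line of \eqref{values} is unchanged.

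\vskip 3pt
There is a more serious objection. The fixed points \eqref{values} have $L=\sqrt{y_*}$ between $2.2$ and $4.6$, so they might be artifacts of the expansion \eqref{largeL}. We now show that they are not.

\vskip 3pt
\noindent{\bf III.} {\it Use in \eqref{flow} the complete sum \eqref{T}, with $f(z)=e^{-z}$. For all $0<\sigma\le w\le1$, the flow \eqref{system} has a fixed point with $g_*,\lambda_*>0$ that attracts all nearby trajectories as $k\to\infty$. For $\sigma=0$ it has no fixed point with $g_*,\lambda_*>0$.}
\vskip 3pt

The last assertion follows from \eqref{FP}. For the first, set $s=1/y$, $\vartheta=y\,\dd/\dd y$, $m=\frac23(w-\sigma)y^2\ge0$, and
\begin{align}
A&=T(y,1)=\sum_{n\ge2}\big[D_2e^{-sE}-D_1e^{-s(E-4)}\big]\,,\nonumber\\
B&=\partial_xT(y,1)=6s\sum d\,e^{-s\eps}\,.
\end{align}
The last sum runs over the two towers $(\eps,d)=(E,D_2)$ and $(E-6,D_0)$, with $n\ge2$. Its lowest levels are $(4,14)$, $(10,35)$, $(12,30)$, $(18,105)$, $(22,55)$, $(28,220)$. Since $\partial_x^2T(y,1)=6sB$, Eq.\,\eqref{PNdef} gives
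\begin{align}
P&=\sigma\vartheta A+B+m\,,\nonumber\\
N&=3\sigma\vartheta A-\sigma^2\vartheta^2A+(2-6s)B\nonumber\\
&\quad-2\sigma\vartheta B+(3-4\sigma)m\,.\label{Nexact}
\end{align}
The ghosts, whose sign makes direct estimates difficult, appear only in $A$. They drop out of the right side of the identity
\begin{equation}\label{identity}
3P-\sigma\vartheta P-N=U\equiv(1-\sigma)U_0+\sigma U_1+2\sigma m\,,
\end{equation}
where
\begin{align}
U_0&=(1+6s)B=6s(1+6s)\sum d\,e^{-s\eps}\,,\nonumber\\
U_1&=U_0+\vartheta B=6s^2\sum d\,(\eps+6)\,e^{-s\eps}\,.
\end{align}
Clearly $U>0$. We show below that $U_0$ and $U_1$, and hence $U$, are strictly increasing in $y$. Let us first see how {\bf III} follows.

At large $y$, the leading terms of the sums are those of \eqref{P} and \eqref{N}, so $P=O(y^2)$ and $N>0$. At $y=1$ we have $B>84e^{-4}>3/2$, and $\vartheta B\ge3B$ because $\eps\ge4$. In the first two terms of \eqref{Nexact}, the tensors contribute at most $3\sum D_2Ee^{-E}<0.1$, and the ghosts at most $\sigma^2\sum D_1(E-4)(E-5)e^{4-E}<3\sigma^2$. The last term is at most $2$. Hence
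\begin{equation}
N(1)<0.1+3\sigma^2-6-9\sigma+2<0\,.
\end{equation}
Let $y_*=\sup\{y:N(y)<0\}$. Since $N$ is analytic, it changes sign from negative to positive at $y_*$, and $N\ge0$ for all $y\ge y_*$. Equation \eqref{identity} can be written as $\sigma\vartheta(y^{-3/\sigma}P)=-y^{-3/\sigma}(N+U)$, and $y^{-3/\sigma}P\to0$ at infinity. Therefore
\begin{equation}\label{average}
3P(y_*)=\frac3\sigma\int_{y_*}^\infty\frac{\dd z}{z}\Big(\frac{y_*}{z}\Big)^{3/\sigma}(N+U)(z)>U(y_*)\,,
\end{equation}
because the weight multiplying $N+U$ has unit integral. Thus $P(y_*)>0$, and \eqref{FP} gives a fixed point with $p_*>0$. Moreover, \eqref{identity} and \eqref{average} give $\sigma\vartheta P(y_*)=3P(y_*)-U(y_*)>0$. In a neighborhood of the fixed point, the function \eqref{V} is then positive definite and obeys \eqref{Vdot}. LaSalle's principle, together with $J=\sigma>0$ at the fixed point, shows that it is UV-attractive.\footnote{For $w=\sigma$ the same proof allows massless matter fields with non-negative spectrum, provided that the total coefficient of $L^4$ remains positive. These fields change $A$ but not $U$. The function $N$ must still be negative somewhere. Otherwise $y^{-3/\sigma}P$ would be positive and decreasing for all $y>0$, whereas $P$ vanishes exponentially as $y\to0$.}

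We are left with the monotonicity of $U_0$ and $U_1$. Up to positive factors, $\vartheta U_0$ and $\vartheta U_1$ are
\begin{align}
\Sigma_0&=\sum d\,\Big(s\eps-\frac{1+12s}{1+6s}\Big)e^{-s\eps}\,,\nonumber\\
\Sigma_1&=\sum d\,(\eps+6)(s\eps-2)\,e^{-s\eps}\,.
\end{align}

Take first $s\le1/5$. In either tower $\eps_{n+1}-\eps_n=2(n+2)$. For weights $W_n>0$, define $C_n=\sum_{j=2}^nW_j$ and $\widetilde W_n=(n+2)C_n+(n+1)C_{n-1}$, with $C_1=0$. Summing by parts, and using $e^{-u}-e^{-v}\le\frac12(v-u)(e^{-u}+e^{-v})$ for $u\le v$, we get $\sum W_ne^{-s\eps_n}\le s\sum\widetilde W_ne^{-s\eps_n}$. For $r>0$ this implies
\begin{equation}\label{parts}
\sum_n W_n(s\eps_n-r)e^{-s\eps_n}\ge s\sum_n R_n\,e^{-s\eps_n}\,,
\end{equation}
where $R_n=\eps_nW_n-r\widetilde W_n$. With $M=(n+2)^2$, the partial sums that we need are
\begin{equation}
\begin{array}{c|c}
W_n&C_n\\ \hline
D_2&\frac5{12}(M-4)(M-9)\\[2pt]
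D_0&\frac1{12}(M-9)(M+8)\\[2pt]
D_2(E+6)&\frac5{18}(M-4)(M-9)(M+8)\\[2pt]
D_0E&\frac1{18}M(M-1)(M-4)-20
\end{array}
\end{equation}
as is checked by taking differences. At equal $n$, the tensor exponential is $e^{-6s}>0.3$ times the scalar one.

For $\Sigma_0$ we take $W=d$ and $r=8/5$, which exceeds $(1+12s)/(1+6s)$. In the tensor and scalar towers,
\begin{align}
5R^{(2)}_n&=D_2(E+8)\,,\nonumber\\
5R^{(0)}_n&=D_0(E-46)+48(2n+3)\,.
\end{align}
The second expression is negative only for $n=2,3,4$, where it equals $-168$, $-408$, $-462$. For these $n$ the first equals $630$, $2730$, $7920$. So $0.3R^{(2)}_n+R^{(0)}_n>0$ for all $n$, and $\Sigma_0>0$.

For $\Sigma_1$ we take $W=d\,(\eps+6)$ and $r=2$, and find
\begin{align}
R^{(2)}_n&=\tfrac13D_2(E^2-4E+36)\,,\nonumber\\
R^{(0)}_n&=\tfrac13D_0E(E-28)+40(2n+3)\,.
\end{align}
The only negative terms are $R^{(0)}_2=-560$ and $R^{(0)}_3=-1440$, while $R^{(2)}_2=1120$ and $R^{(2)}_3=10080$. Hence $\Sigma_1>s\,e^{-4s}(1584\,e^{-8s}-224)$, which is positive since $e^{-8s}>0.2$.

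Take now $s\ge1/5$. It is enough to prove that $\Sigma\equiv\sum d\,(s\eps-2)e^{-s\eps}>0$. Indeed $\Sigma_0>\Sigma$, and writing $\eps+6=(s\eps-2)/s+(6+2/s)$ we see that $\Sigma_1\ge(6+2/s)\Sigma$. Only the level $\eps=4$ can contribute negatively to $\Sigma$, and only for $s<1/2$. Since $2-4s\le e^{1-4s}$, its contribution to $e^{8s}\Sigma$ is at least $-14e>-38.1$. Each of the other contributions, $d\,(s\eps-2)e^{-s(\eps-8)}$, is non-negative and has a single maximum in $s$. On any interval it is thus bounded below by the smaller of its endpoint values. Rounded down, these bounds are
\begin{equation}
\begin{array}{c|ccccc|c}
s\ \backslash\ \eps&10&12&18&22&28&{\rm sum}\\ \hline
{[\frac15,\frac14]}&0&5.3&21.5&5.8&7.4&40.0\\[2pt]
{[\frac14,\frac13]}&10.6&11.0&14.9&2.7&2.0&41.2\\[2pt]
{[\frac13,\frac12]}&23.9&15.8&4.9&0&0&44.6
\end{array}
\end{equation}
All three sums exceed $38.1$, so $\Sigma>0$. This completes the proof of {\bf III}.

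Let us add a word on the scope of these results. Statement {\bf I} says nothing about points where $k\ell$ is infinite or undefined, such as $\lambda\le0$ in the EH truncation. Statements {\bf II} and {\bf III} concern the truncated equation \eqref{flow}, and in {\bf III} we prove neither uniqueness nor global attraction. They do not establish AS in the full theory, nor do they single out a physical value of $\sigma$. In fact, at small $\sigma$ the fixed point is strongly coupled, and its exponents depend on $\sigma$.

\vskip 3pt
{\bf Summary} - We have extended the comparison of two RG equations made in \cite{B3} to a general obstruction and a classification. Specifically: (i) for $k=L/\ell$, a fixed point with finite de Sitter radius is excluded for every measure, gauge, matter content and truncation, so that its absence is a property of this relation and does not test the dynamics; (ii) in the family $L=k\,a^\sigma\ell^{1-\sigma}$, with the shell contribution unchanged, $\sigma=0$ is the only member of $[0,1]$ without the AS fixed point, which for every $\sigma>0$ attracts the whole region $\Omega$ and recedes as $g_*\simeq10\pi/(9\sigma)$; (iii) when the weight $w$ of the measure is varied independently, the fixed point exists if and only if $\sigma>0$ and $w>w_c(\sigma)$, where the second condition always holds for sufficiently sharp cuts on the eigenvalues, and fails for the exponential profile only in a small corner near $\sigma=1$, $w=0$; (iv) for the exponential profile and $0<\sigma\le w\le1$, a UV-attractive fixed point is also present when the mode sums are not expanded.

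\end{document}
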